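\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Appls}{\mathcal{A}}
\newcommand{\Insts}{\mathcal{I}}
\newcommand{\PN}{\mathsf{PN}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\rots}{\mathsf{rots}}
\newcommand{\best}{\mathsf{top}}
\newcommand{\stopat}{\mathsf{end}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\vio}{vio}
\DeclareMathOperator{\cl}{cl}

\title{Characterization and Recognition of\\ Priority-Neutral Matching Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which lattices arise from the priority-neutral matchings of Reny \cite{Ren22}. For one-to-one markets, Thomas \cite{Tho24} identified them as the ``movement lattices with the good chain property.'' This leaves open whether they can be described by an order-theoretic axiom, as stable matching lattices are by distributivity.

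We first prove that priority-neutral lattices are exactly those generated by a simple deletion game on a directed graph. This characterization has no side condition and holds for arbitrary capacities. Every such lattice is join-distributive, and one of height $N$ already arises in a one-to-one market with at most $N^2+N$ applicants. We then answer the question of axioms in the negative. No first-order sentence defines priority-neutral lattices, and recognizing them is $\NP$-complete even when the whole lattice is written out. In contrast, whether a given matching is priority-neutral can be decided in linear time.
\end{abstract}

\tableofcontents

\section{Introduction}

The structure of stable matchings \cite{GS62} is summed up by one axiom: a finite lattice is the lattice of stable matchings of some market exactly when it is distributive \cite{Bla84,GI89}. In school choice, however, stability can conflict with the students' welfare. Reny \cite{Ren22} therefore proposed \emph{priority-neutral} matchings. These may violate an applicant's priority, provided that any way of helping her would both hurt some other applicant and violate that applicant's priority. The priority-neutral matchings form a lattice $\PN$, which contains the stable matchings and has a Pareto-optimal top element.

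Thomas \cite{Tho24} showed that $\PN$ need not be distributive, and characterized the lattices that occur in one-to-one markets. They are the \emph{movement lattices} with the \emph{good chain property}. A movement lattice is specified by an auxiliary graph with two kinds of vertices and two kinds of edges, and the good chain property is an extra hypothesis on that graph. Deciding whether a given lattice has such a presentation is another matter; \cite{Tho24} rules out the five-element lattices $M_3$ and $N_5$ by two separate arguments. One would like a condition on the lattice itself. Is there an axiom that does for priority-neutrality what distributivity does for stability?

\paragraph{Our Results.}
We begin by finding an axiom that every priority-neutral lattice satisfies. In Section~\ref{sec:jd} we show that $\PN$ consists of the matchings reached from the institution-optimal stable matching by certain trading cycles. It follows that $\PN$ is always \emph{join-distributive}, that is, the lattice of an antimatroid. In particular it is graded and upper semimodular. Both $M_3$ and $N_5$ fail to be join-distributive.

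Our main result (Theorem~\ref{thm:main}) has two parts. The first is a characterization. Take any finite digraph and mark some of its arcs. Allow a vertex to be deleted when none of its marked arcs points to a vertex that currently lies on a cycle. The sets of vertices that can be deleted one at a time form a lattice, and \emph{these are exactly the priority-neutral lattices}. This strengthens the main theorem of \cite{Tho24} in three ways. The good chain hypothesis disappears. Institutions may have any capacities. Finally, a lattice of height $N$ needs only $O(N^2)$ vertices, and only $N^2+N$ applicants.

The second part shows that the digraph cannot be replaced by an axiom. \emph{Deciding whether a lattice is priority-neutral is $\NP$-complete}, even if it is join-distributive and its full order relation is the input. So no criterion that can be tested in polynomial time characterizes these lattices, unless $\mathsf P=\NP$. With no complexity assumption, no first-order sentence characterizes them. This excludes every finite list of identities, quasi-identities, forbidden sublattices or forbidden intervals.

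As an application, we check whether a matching is priority-neutral in time linear in the size of the market. For $n$ agents per side this is $O(n^2)$. The algorithm of \cite{Tho24} takes $\Omega(n^4)$ time, and a tight algorithm is posed there as an open problem.

\paragraph{Intuition for Our Results.}
An applicant can be Pareto-improved exactly when she lies on a cycle of the envy graph. A trade that overrides her priority must wait until all such cycles are gone. Trades only destroy reachability in the envy graph, so a trade that has become available stays available. This gives the antimatroid. A marked arc records whose priority a trade overrides.

The lattice, however, does not record the graph. Suppose that one trade must wait for any one of several others. Those others must then lie on a common cycle, but we do not know in which order. Each order creates paths, and paths from different cycles can join up to block a trade that ought to be available. Choosing the orders turns out to be as hard as satisfiability. The main difficulty is to encode a formula in a lattice with only polynomially many elements.

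\paragraph{Related Work.}
The closest work is \cite{Tho24}. Our marked digraphs simplify its movement graphs, and we adapt its construction of a market from a graph. It also proves, extending arguments of \cite{Ren22}, that all matchings on Reny's feasible sequences are priority-neutral. We reuse that argument in Proposition~\ref{prop:sound}. The converse, Proposition~\ref{prop:step}, is the new step on the matching side.

Priority-neutral matchings are legal in the sense of \cite{EM20}, and the best one is the outcome of efficiency-adjusted deferred acceptance \cite{Kes10,TY14,Ren22}. Faenza and Zhang \cite{FZ22} describe legal matchings by rotations, and our algorithm for listing rotations follows theirs. They also show that splitting institutions into single seats does not preserve legality. We treat capacities directly, and our proofs do not use legality. Our trading cycles belong to the tradition of improvement cycles \cite{EE08,DGY19}. At the applicant-optimal stable matching, they are the just-below-cutoffs cycles of Ortega and Arribillaga \cite{OA26}.

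Chip-firing games generate another class of lattices strictly between the distributive and the join-distributive ones \cite{MPV01}. That class can be recognized in polynomial time \cite{PP13}. With general substitutable choice functions, every finite lattice is a stable matching lattice \cite{EF25}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelims} gives definitions, and Section~\ref{sec:jd} proves join-distributivity. Section~\ref{sec:building} develops the deletion game. Section~\ref{sec:main} proves the characterization and the two impossibility results, and ends with the algorithm.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Priority-Neutral Matching Lattice}

A \emph{market} has finite sets of applicants $\Appls$ and institutions $\Insts$. Each applicant $d$ has a strict preference $\succ_d$ over $\Insts$. Each institution $h$ has a capacity $q_h$ and a strict priority order $\succ_h$ over $\Appls$. The outside option is an institution $\emptyset\in\Insts$ of capacity $|\Appls|$, with arbitrary priorities. The market is \emph{one-to-one} if all other capacities equal $1$.

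A \emph{matching} is a map $\mu:\Appls\to\Insts$ that respects capacities. We write $\mu\le\nu$ if $\nu(d)\succeq_d\mu(d)$ for all $d$. Applicant $d$ \emph{desires} $h$ at $\mu$ if $h\succ_d\mu(d)$. Her \emph{priority is violated} if she desires some $h$ that has a vacant seat or holds an applicant of lower priority. Let $\vio(\mu)$ be the set of such applicants. A matching is \emph{stable} if this set is empty.

\begin{definition}[Priority-neutrality \cite{Ren22}]
A matching $\nu$ \emph{respects} $\mu$ if $\nu(d)\succeq_d\mu(d)$ for all $d\in\vio(\nu)$. A matching $\mu$ is \emph{priority-neutral} if no matching that respects $\mu$ makes a member of $\vio(\mu)$ strictly better off. We write $\PN$ for the set of priority-neutral matchings, ordered by $\le$.
\end{definition}

Let $\mu_0$ be the outcome of institution-proposing deferred acceptance. In this procedure, an institution $h$ with fewer than $q_h$ unrejected offers makes an offer to the next applicant in its priority order, and each applicant keeps only her best offer. The matching $\mu_0$ is stable \cite{GS62}.

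\subsection{Antimatroids and Join-Distributive Lattices}

An \emph{antimatroid} is a nonempty finite family of finite sets, called \emph{feasible}, with two properties. It is closed under unions, and every nonempty feasible set has an element whose removal leaves a feasible set. Its \emph{ground set} $R$ is the largest feasible set. The complements in $R$ of feasible sets are called \emph{closed}. We write $\cl(Y)$ for the smallest closed set containing $Y$.

A finite lattice is \emph{join-distributive} if, for each element $x$, the interval from $x$ to the join of its upper covers is Boolean. We use the following standard facts.

\begin{theorem}[{See \cite{Ede80,KLS91}}]\label{thm:anti}
Ordered by inclusion, an antimatroid with ground set $R$ is a join-distributive lattice of height $|R|$. Every finite join-distributive lattice arises in this way. Every isomorphism between two such lattices is induced by a bijection of the ground sets.
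\end{theorem}

For the last statement, let $M_r$ be the largest feasible set that omits $r$. The map $r\mapsto M_r$ is a bijection from $R$ to the meet-irreducible elements, and a feasible set $S$ contains $r$ exactly when $S\not\subseteq M_r$.

All cycles below are directed and simple, and a loop counts as a cycle. A \emph{component} of a digraph is a strongly connected component.

\section{Priority-Neutral Lattices Are Join-Distributive}\label{sec:jd}

In this section we generate $\PN$ from $\mu_0$, one trading cycle at a time.

\subsection{Improvable Applicants}

The two lemmas in this subsection are known in substance \cite{Ren22,Tho24,TY14,DGY19}. We include proofs for our setting.

\begin{lemma}\label{lem:bottom}
Every $\mu\in\PN$ satisfies $\mu\ge\mu_0$.
\end{lemma}
\begin{proof}
Since $\mu_0$ is stable, it respects $\mu$. Hence $\mu(d)\succeq_d\mu_0(d)$ for all $d\in\vio(\mu)$. Suppose $\mu\not\ge\mu_0$, and consider the first offer in deferred acceptance from some $h$ to some $d$ with $h\succ_d\mu(d)$. No applicant in $\mu^{-1}(h)$ has rejected $h$ so far. If $\mu$ filled $h$ with applicants of higher priority than $d$, all of them would be holding offers from $h$, and $h$ would not make this offer. So $d\in\vio(\mu)$. But $\mu_0(d)\succeq_d h\succ_d\mu(d)$, a contradiction.
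\end{proof}

Call $d$ \emph{improvable} at $\mu$ if some matching $\nu\ge\mu$ has $\nu(d)\ne\mu(d)$. The \emph{envy graph} $G_\mu$ has vertex set $\Appls\cup\Insts$. It has an arc $d\to\mu(d)$ for each $d$, and an arc $h\to d$ whenever $d$ desires $h$. To \emph{eliminate} a cycle of $G_\mu$ is to move each of its applicants to the institution that precedes her on the cycle. The result is a matching above $\mu$.

\begin{lemma}\label{lem:envy}
Let $\mu_0\le\mu\le\nu$.
\begin{enumerate}
\item[(a)] Each institution holds equally many applicants in $\mu$ and in $\nu$. Every institution desired at $\mu$ is full.
\item[(b)] If $\nu(d)\neq\mu(d)$, then $\nu(d)$, $d$ and $\mu(d)$ lie on a common cycle of $G_\mu$. Hence $d$ is improvable at $\mu$ if and only if she lies on a cycle of $G_\mu$.
\item[(c)] For each arc $x\to y$ of $G_\nu$, there is a path from $x$ to $y$ in $G_\mu$. An applicant who is improvable at $\nu$ is improvable at $\mu$.
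\end{enumerate}
\end{lemma}
\begin{proof}
An institution desired at $\mu_0$ is full at $\mu_0$, by stability. So no institution holds more applicants in $\mu$ than in $\mu_0$. The totals agree, so each holds the same number. The same is true for $\nu$, and (a) follows. By (a), the paths $\nu(d)\to d\to\mu(d)$ of the applicants who move form a subgraph of $G_\mu$ with equal in-degree and out-degree at every vertex. This subgraph decomposes into cycles, giving (b). For (c), an arc $h\to d$ of $G_\nu$ is an arc of $G_\mu$, and (b) handles the arcs $d\to\nu(d)$. The last claim is immediate from the definition.
\end{proof}

\subsection{Rotations Generate \texorpdfstring{$\PN$}{PN}}

\begin{definition}[Rotations]
Let $\mu\ge\mu_0$. Let $\best_\mu(h)$ be the highest-priority applicant among those who desire $h$ and are improvable at $\mu$, if there is one. A \emph{rotation exposed at $\mu$} is a cycle $\rho$ of $G_\mu$ in which every arc $h\to d$ has $d=\best_\mu(h)$. We write $\rho\mu$ for the result of eliminating $\rho$. A matching is \emph{reachable} if it is obtained from $\mu_0$ by successively eliminating exposed rotations.
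\end{definition}

\begin{lemma}\label{lem:clean}
Let $\mu$ be reachable. No member of $\vio(\mu)$ is improvable at $\mu$. If $\rho$ is exposed at $\mu$, then no member of $\vio(\rho\mu)$ is improvable at $\mu$.
\end{lemma}
\begin{proof}
The first claim holds at $\mu_0$. The second claim for $\mu$ implies the first for $\rho\mu$, by Lemma~\ref{lem:envy}(c). So it suffices to derive the second claim from the first. Let $d$ be improvable at $\mu$ and desire $h$ at $\rho\mu$. Then $h$ is full, and $d$ desires $h$ at $\mu$. Its occupants at $\mu$ all have priority over $d$. Its only possible new occupant is $\best_\mu(h)$, who also has priority over $d$.
\end{proof}

The next proof follows \cite{Ren22,Tho24}.

\begin{proposition}\label{prop:sound}
Every reachable matching is priority-neutral.
\end{proposition}
\begin{proof}
Let $\mu_0<\mu_1<\dots<\mu_k=\mu$ be an elimination sequence, and let $\xi$ respect $\mu$. We show by induction on $i$ that $\mu_i(d)\succeq_d\xi(d)$ for all $d\in\vio(\mu_i)$. The case $i=0$ is vacuous, and the case $i=k$ is the proposition.

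Assume the claim for some $i<k$, and give each applicant the better of her assignments in $\mu_i$ and $\xi$. If this overfills some $h$, there are applicants $d,d'$ with $h=\xi(d)\succ_d\mu_i(d)$ and $h=\mu_i(d')\succ_{d'}\xi(d')$. By induction $d\notin\vio(\mu_i)$, so $d'\succ_h d$. Since $\xi$ respects $\mu\ge\mu_i$, we have $d'\notin\vio(\xi)$, so $d\succ_h d'$. This is a contradiction, so we have obtained a matching weakly above $\mu_i$. By Lemma~\ref{lem:clean}, any $d\in\vio(\mu_{i+1})$ is unimprovable at $\mu_i$. Hence $\mu_{i+1}(d)=\mu_i(d)\succeq_d\xi(d)$.
\end{proof}

For the converse, we construct a single cycle which either is a rotation leading toward $\mu$ or shows that $\mu$ is not priority-neutral.

\begin{proposition}\label{prop:step}
Let $\lambda$ be reachable, let $\mu\in\PN$, and suppose $\lambda<\mu$. Then some rotation $\rho$ exposed at $\lambda$ satisfies $\rho\lambda\le\mu$.
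\end{proposition}
\begin{proof}
Let $M=\{d:\mu(d)\ne\lambda(d)\}$. All members of $M$ are improvable at $\lambda$. Call $h$ \emph{active} if $h=\mu(m)$ for some $m\in M$. By Lemma~\ref{lem:envy}(a), this is equivalent to $h=\lambda(m)$ for some $m\in M$. Choose a component $C$ of $G_\lambda$ that meets $M$ and from which no other component meeting $M$ can be reached. It contains a cycle. For each institution $h\in C$, we choose an applicant $s(h)$ who desires $h$ at $\lambda$:
\begin{enumerate}
\item[(i)] If $h$ is active, let $s(h)=\best_\lambda(h)$.
\item[(ii)] If $h$ is inactive and is desired by a member of $M$, let $s(h)$ be the highest-priority such member.
\item[(iii)] Otherwise, let $s(h)$ be the next vertex on a shortest path in $C$ from $h$ to $M$.
\end{enumerate}

We claim that $s(h)\in C$. This is clear in case (iii), and follows from the choice of $C$ in case (ii). In case (i), take $m\in M$ with $\mu(m)=h$. Then $s(h)$ exists, $s(h)\succeq_h m$, and $m\in C$ by Lemma~\ref{lem:envy}(b). Suppose $s(h)\notin C$. Then her component is disjoint from $M$, and $s(h)\succ_h m$, so $s(h)\in\vio(\mu)$. She lies on a cycle of $G_\lambda$ that avoids $M$, and this is also a cycle of $G_\mu$. Eliminating it from $\mu$ respects $\mu$ and improves her. This contradicts $\mu\in\PN$ and proves the claim.

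Following the arcs $h\to s(h)\to\lambda(s(h))$ in $C$, we therefore find a cycle $\rho$. It contains an active institution. Indeed, a step of type (ii) ends at an active institution, and steps of type (iii) decrease the distance to $M$.

Let $\nu$ be the result of eliminating $\rho$ from $\lambda$. We claim that $\nu$ respects $\mu$. An applicant $d\notin M$ has $\nu(d)\succeq_d\lambda(d)=\mu(d)$. Now let $d\in M$ desire $h$ at $\nu$. Then $h$ is full, and its occupants at $\lambda$ have priority over $d$ by Lemma~\ref{lem:clean}. A new occupant of $h$ was chosen by (i) or (ii), so she also has priority over $d$. Thus $d\notin\vio(\nu)$, as needed.

Finally, let $h$ be an active institution on $\rho$, and let $d=s(h)$. Suppose $h\succ_d\mu(d)$. Then $d$ has priority over every $m\in M$ with $\mu(m)=h$, so $d\in\vio(\mu)$. But $\nu(d)=h$, which contradicts $\mu\in\PN$. Hence $\mu(d)\succeq_d h\succ_d\lambda(d)$. So $d\in M$, and the next institution $\lambda(d)$ on $\rho$ is active as well. Continuing around $\rho$, we see that all its institutions are active. Thus $\rho$ is exposed at $\lambda$, and $\nu\le\mu$.
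\end{proof}

\begin{theorem}[$\PN$ Is Join-Distributive]\label{thm:jd}
A matching is priority-neutral if and only if it is reachable. Moreover:
\begin{enumerate}
\item[(a)] All maximal elimination sequences from $\mu_0$ use the same set $R$ of rotations, each once.
\item[(b)] The set $\rots(\mu)\subseteq R$ used to reach $\mu\in\PN$ depends only on $\mu$, and $\mu\le\nu$ if and only if $\rots(\mu)\subseteq\rots(\nu)$.
\item[(c)] The sets $\rots(\mu)$ form an antimatroid with ground set $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:bottom} and Propositions~\ref{prop:sound} and~\ref{prop:step}.

Each vertex has at most one outgoing arc that an exposed rotation can use. So distinct rotations $\rho,\sigma$ exposed at $\mu$ are disjoint. After $\sigma$ is eliminated, $\rho$ is still a cycle of the envy graph, so its applicants are still improvable. No applicant gains a desire or becomes improvable. Hence $\rho$ is still exposed, and $\rho\sigma\mu=\sigma\rho\mu$.

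It follows that a rotation exposed at $\mu$ occurs in every maximal sequence from $\mu$, and can be commuted to the front. By induction on length, any two maximal sequences from $\mu$ are rearrangements of each other. No rotation repeats, because applicants only move up. This proves (a).

Thus $R$ prescribes for each applicant a list of upward moves, and any elimination sequence performs an initial segment of that list. So a rotation $\rho$ containing $d$ has been used to reach $\mu$ exactly when $d$ weakly prefers $\mu(d)$ to her destination in $\rho$. This proves (b).

For (c), only closure under unions needs proof. Suppose $\rho$ is exposed at $\lambda\le\nu$, with $\lambda,\nu\in\PN$ and $\rho\notin\rots(\nu)$. By Proposition~\ref{prop:step}, an elimination sequence leads from $\lambda$ to $\nu$, so $\rho$ is exposed at $\nu$. Starting from any member of $\PN$, we can therefore eliminate the missing rotations of any other member in their original order.
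\end{proof}

\section{Building Up To Our Main Result}\label{sec:building}

We now define the deletion game, reduce it to a normal form, and determine what its lattice reveals about the graph.

\subsection{Deletion Lattices}

\begin{definition}[Deletion lattices]\label{def:deletion}
A \emph{marked digraph} $D$ is a finite digraph, possibly with loops, in which some arcs are marked. If $v\to u$ is marked, we call $u$ a \emph{guard} of $v$. A vertex $v\notin S$ is \emph{removable from $D-S$} if none of its guards lies on a cycle of $D-S$. (A deleted guard lies on no cycle.) A set is \emph{feasible} if its vertices can be deleted from $D$ one at a time, each being removable at its turn. The \emph{deletion lattice} $L(D)$ is the family of feasible sets, ordered by inclusion.
\end{definition}

A removable vertex stays removable as others are deleted, so $L(D)$ is an antimatroid. Its ground set need not contain every vertex. To \emph{pin} a vertex, we give it a marked arc to a special vertex $*$, whose only outgoing arc is a marked loop. Neither $*$ nor a pinned vertex is ever removable, and pinning creates no cycle except this loop.

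\begin{example}
Put a loop at each element of a poset, and a marked arc from each element to each smaller one. The feasible sets are the down-sets, so we obtain every finite distributive lattice. Next, take a cycle $\alpha\to\gamma\to u\to\alpha$, pin $u$, and add a marked arc $\beta\to u$. Every subset of $\{\alpha,\beta,\gamma\}$ except $\{\beta\}$ is feasible. This is the non-distributive lattice of \cite{Tho24}.
\end{example}

\begin{lemma}[Normal Form]\label{lem:normal}
Let $L(D)$ have ground set $R$, with $|R|=N$. Then $L(D)=L(D')$ for a marked digraph $D'$ on $R\cup U\cup\{*\}$ with the following properties. The set $U$ has at most $N(N-1)$ vertices, all pinned, with no arcs among them. Every guard of a vertex of $R$ lies in $U$.
\end{lemma}
\begin{proof}
A \emph{link} is a walk of positive length in $D$ whose ends lie in $R$ and whose interior vertices do not. A link \emph{concerns} $\alpha\in R$ if one of its vertices after the first is a guard of $\alpha$.

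For each link from $b$ to $a$, put an arc $b\to a$ in $D'$. For each $\alpha$ that this link concerns, also put in the arcs $b\to t_{\alpha,a}\to a$, where $t_{\alpha,a}$ is a pinned vertex depending only on $\alpha$ and $a$. If $t_{\alpha,a}$ exists, then $\alpha\to t_{\alpha,a}$ is among these arcs, since we can go from $\alpha$ to the guard and follow the rest of the link. Mark this arc.

Let $S\subseteq R$ and $\alpha\in R\setminus S$. A cycle of $D-S$ through a guard of $\alpha$ must meet $R$, as otherwise $\alpha$ would never be removable. Cutting it into links gives a closed walk in $D'-S$ through some $t_{\alpha,a}$. Conversely, a cycle of $D'-S$ through $t_{\alpha,a}$ expands to a closed walk in $D-S$ through a guard of $\alpha$. So $\alpha$ is removable from $D-S$ exactly when it is removable from $D'-S$, and $L(D)=L(D')$. Finally, no vertex $t_{\alpha,\alpha}$ exists, since it would make $\alpha$ permanently unremovable.
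\end{proof}

\subsection{Structural Results for Marked Digraphs}

Feasibility can be tested without choosing an order. For a set $S$ of vertices, let $D^S$ be obtained from $D$ by deleting the \emph{unmarked} arcs that leave vertices of $S$. All vertices are kept.

\begin{lemma}\label{lem:static}
A set $S$ is feasible if and only if no guard of a vertex of $S$ lies on a cycle of $D^S$. In that case, no vertex of $S$ lies on a cycle of $D^S$.
\end{lemma}
\begin{proof}
If a vertex of $S$ lies on a cycle of $D^S$, its successor is one of its guards. So the stated condition implies the last sentence.

Let $S$ be feasible, and fix a deletion order. Suppose a cycle $Z$ of $D^S$ contains a guard of some $\alpha\in S$. If $Z$ avoids $S$, it is intact when $\alpha$ is deleted, which is impossible. Otherwise, $Z$ is intact when its first vertex is deleted, and it contains a guard of that vertex. This is also impossible.

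Conversely, suppose $S\neq\emptyset$ satisfies the condition. No vertex of $S$ lies on a cycle of $D^S$, so some $\alpha\in S$ cannot be reached in $D^S$ from any other vertex of $S$. Let $S'=S\setminus\{\alpha\}$. A cycle of $D^{S'}$ through a guard of some $\beta\in S'$ would have to contain $\alpha$, and would give a path from $\beta$ to $\alpha$ in $D^S$. So $S'$ satisfies the condition, and is feasible by induction.

Suppose a guard $u$ of $\alpha$ lies on a cycle $Z$ of $D-S'$. If $Z$ avoids $\alpha$, it is a cycle of $D^S$. Otherwise, the arc $\alpha\to u$ and the part of $Z$ from $u$ to $\alpha$ form a cycle of $D^S$. Both cases are excluded, so $\alpha$ is removable from $D-S'$.
\end{proof}

Let $R$ be the ground set of $L(D)$. For a closed set $X\subseteq R$, write $x\reach_X y$ if $D^{R\setminus X}$ has a path from $x$ to $y$, possibly of length zero. This relation grows with $X$.

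Call a pair $(\alpha,T)$ \emph{critical} if $|T|\ge2$, $\alpha\in\cl(T)\setminus T$, and $\cl(T)\setminus\{\alpha,t\}$ is closed for every $t\in T$. These correspond to the critical circuits of antimatroid theory \cite{KLS91}. The next lemma lists constraints that the lattice imposes on \emph{every} digraph that generates it.

\begin{lemma}\label{lem:forced}
Let $X$ be closed.
\begin{enumerate}
\item[(a)] If $\alpha\in R\setminus X$, there is no $y\ne\alpha$ with $\alpha\reach_X y\reach_X\alpha$.
\item[(b)] If $Q\subseteq R$ and $\beta\in\cl(X\cup Q)\setminus X$, then $\beta\reach_X y$ for some $y\in Q$.
\item[(c)] If $(\alpha,T)$ is critical and $t\in T$, then $t\reach_{\cl(t)}t'$ for some $t'\in T\setminus\{t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is contained in Lemma~\ref{lem:static}.

For (b), let $S=R\setminus X$, and let $S'$ consist of the vertices of $S$ with no path to $Q$ in $D^S$. Suppose a guard of some $\gamma\in S'$ lies on a cycle of $D^{S'}$. This is not a cycle of $D^S$, so it meets $S\setminus S'$. Following it from the guard until it first does so, we get a path in $D^S$ from $\gamma$ to $S\setminus S'$, and hence to $Q$. This is a contradiction, so $S'$ is feasible by Lemma~\ref{lem:static}. Thus $R\setminus S'$ is closed. It contains $X\cup Q$, so it contains $\beta$. Hence $\beta\in S\setminus S'$.

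For (c), let $S=R\setminus\cl(T)$. Then $S$ is feasible and $S\cup\{\alpha\}$ is not. So some guard of $\alpha$ lies on a cycle $Z$ of $D-S$. For each $t'\in T$, the set $S\cup\{\alpha,t'\}$ is feasible. Hence $\alpha$ is removable from $D-(S\cup\{t'\})$, and $Z$ contains $t'$. Also, criticality shows that $\cl(t)$ contains no other member of $T$. We can therefore follow $Z$ from $t$ to its first vertex $\beta\in R\setminus\cl(t)$. Then $t\reach_{\cl(t)}\beta$ and $\beta\in\cl(T)$. Now apply (b) with $X=\cl(t)$ and $Q=T\setminus\{t\}$.
\end{proof}

\begin{example}[A join-distributive lattice that is not a deletion lattice]
Consider the antimatroid on $\{1,\dots,5\}$ whose closed sets are the intervals, and suppose it equals $L(D)$. Since $3\in\cl(\{2,4\})$, part (b) gives $3\reach_\emptyset2$ or $3\reach_\emptyset4$. By symmetry, assume the former. Since $2\in\cl(\{1,3\})$, part (b) also gives $2\reach_{\{1\}}3$. This contradicts part (a) for $X=\{1\}$.
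\end{example}

\section{Main Result}\label{sec:main}

We show in Sections~\ref{sec:rep} and~\ref{sec:real} that priority-neutral lattices and deletion lattices coincide. Section~\ref{sec:hard} proves the impossibility results, and Section~\ref{sec:concl} states the main theorem.

\subsection{The Marked Digraph Representation of \texorpdfstring{$\PN$}{PN}}\label{sec:rep}

Fix a market, let $R$ be its set of rotations, and let $\mu^*$ be the result of eliminating all of them. Suppose $d$ desires $h$ at $\mu_0$. Let $\stopat(d,h)$ be the rotation after which she no longer desires $h$. If she still desires $h$ at $\mu^*$, set $\stopat(d,h)=d$.

Define a marked digraph $D$ on $\Appls\cup\Insts\cup R\cup\{*\}$, with all applicants and institutions pinned. It has the following unmarked arcs:
\begin{enumerate}
\item[(U1)] $d\to\mu^*(d)$ for each $d$, and $h\to\stopat(d,h)$ whenever $\stopat(d,h)$ is defined;
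\item[(U2)] a loop at each $\rho\in R$, and arcs in both directions between $\rho$ and each applicant and institution on $\rho$.
\end{enumerate}
It also has the following marked arcs:
\begin{enumerate}
\item[(M1)] $\rho\to\sigma$, if some applicant's move in $\rho$ immediately follows her move in $\sigma$;
\item[(M2)] $\rho\to\stopat(d',h)$, if $\stopat(d',h)$ is defined, $\rho$ moves $d$ into $h$, and $d$ is the first applicant after $d'$ in $\succ_h$ whom any rotation moves into $h$.
\end{enumerate}

\begin{proposition}\label{prop:rep}
We have $L(D)=\{\rots(\mu):\mu\in\PN\}$. Hence $\PN$ is isomorphic to a deletion lattice.
\end{proposition}
\begin{proof}
Fix $\mu\in\PN$ and let $S=\rots(\mu)$. Note that $d$ desires $h$ at $\mu$ exactly when $\stopat(d,h)$ is defined and is not in $S$. Also, each $\rho\in R\setminus S$ is exposed at some matching weakly above $\mu$. By Lemma~\ref{lem:envy}(c), the vertices of $\rho$ then lie in one component $C_\rho$ of $G_\mu$. In particular, its applicants are improvable at $\mu$.

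\emph{Step 1: an applicant lies on a cycle of $D-S$ if and only if she is improvable at $\mu$.}
An arc $h\to d$ of $G_\mu$ is an arc of $D-S$, or can be routed through $\stopat(d,h)$. An arc $d\to\mu(d)$ is an arc of $D-S$, or can be routed through the next rotation that moves $d$. So every improvable applicant lies on a cycle of $D-S$.

For the converse, assign each applicant and institution to its component in $G_\mu$, and assign each $\rho\in R\setminus S$ to $C_\rho$. For every arc of $D-S$ not entering $*$, the component of its head can be reached in $G_\mu$ from that of its tail. For (U1), this follows from Lemma~\ref{lem:envy}(c) and the first paragraph. Arcs of types (U2) and (M1) stay in one component. An arc of type (M2) is a shortcut for $\rho\to h\to\stopat(d',h)$. So a cycle of $D-S$ through an applicant is assigned to a single component. That component has more than one vertex, since the cycle contains a rotation or an institution. Hence the applicant is improvable.

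\emph{Step 2: a rotation $\rho\notin S$ is exposed at $\mu$ if and only if it is removable from $D-S$.}
Because of its loop, a rotation lies on a cycle of $D-S$ exactly when it is not in $S$.

Suppose $\rho$ is exposed. Its guards of type (M1) lie in $S$. Consider a guard $\stopat(d',h)$ of type (M2) that is not in $S$. Then $d'$ desires $h$ at $\mu$ and has priority over $\best_\mu(h)$, so she is unimprovable. Hence the guard is not a rotation. It is $d'$ herself, who lies on no cycle by Step~1. So $\rho$ is removable.

Suppose $\rho$ is removable. Its guards of type (M1) lie in $S$, so each of its applicants is at the starting point of her move in $\rho$. Thus $\rho$ is a cycle of $G_\mu$, and its applicants are improvable. Let $\rho$ move $d$ into $h$, and let $d'\succ_h d$ desire $h$ at $\mu$. We must show that $d'$ is unimprovable at $\mu$.

Assume first that no rotation moves into $h$ an applicant strictly between $d'$ and $d$ in $\succ_h$. Then $\stopat(d',h)$ is a guard of $\rho$ outside $S$. It lies on no cycle, so it equals $d'$, and Step~1 applies.

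Otherwise, let $d''$ be the lowest-priority such applicant. The rotation $\sigma=\stopat(d'',h)$ that moves her into $h$ is a guard of $\rho$, so $\sigma\in S$. When $\sigma$ was eliminated on the way to $\mu$, applicant $d'$ desired $h$ and had priority over $d''$. So $d'$ was unimprovable then, and she still is.

Only rotations are ever removable in $D$. The proposition now follows from Step~2 and Theorem~\ref{thm:jd}, by induction on $|S|$.
\end{proof}

\subsection{All Deletion Lattices Are \texorpdfstring{$\PN$}{PN} Lattices}\label{sec:real}

For the converse we apply the construction of \cite{Tho24} to our normal form.

\begin{proposition}\label{prop:real}
Every deletion lattice of height $N$ is isomorphic to $\PN$ for some one-to-one market with at most $N^2+N$ applicants.
\end{proposition}
\begin{proof}
Let $D$ be in the normal form of Lemma~\ref{lem:normal}. Create an applicant $d_x$ and an institution $h_x$ for each $x\in R\cup U$. Create a further applicant $d'_\alpha$ and institution $h'_\alpha$ for each $\alpha\in R$. This gives at most $N(N-1)+2N$ applicants.

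Let $H_y=\{h_x: x\to y\text{ is an arc and }x\neq y\}$ and $A_\alpha=\{d_t:t\text{ is a guard of }\alpha\}$. For $\alpha\in R$ and $t\in U$, the lists begin as follows, with each set in any order:
\[
\begin{array}{lll@{\qquad\qquad}lll}
d_\alpha&:& h'_\alpha\succ H_\alpha\succ h_\alpha\succ\emptyset & h_\alpha&:& d_\alpha\succ A_\alpha\succ d'_\alpha\succ\cdots\\
d'_\alpha&:& h_\alpha\succ h'_\alpha\succ\emptyset & h'_\alpha&:& d'_\alpha\succ d_\alpha\succ\cdots\\
d_t&:& H_t\succ h_t\succ\emptyset & h_t&:& d_t\succ\cdots
\end{array}
\]
Then $\mu_0$ assigns $d_x$ to $h_x$ and $d'_\alpha$ to $h'_\alpha$. For $S\subseteq R$, let $\nu_S$ be obtained from $\mu_0$ by swapping $d_\alpha$ and $d'_\alpha$ for each $\alpha\in S$.

Consider the envy graph of $\nu_S$. If $\alpha\in S$, both applicants of $\alpha$ have their first choices, so none of $d_\alpha,d'_\alpha,h_\alpha,h'_\alpha$ lies on a cycle. If $\alpha\in R\setminus S$, these four form a cycle
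\[\rho_\alpha:\quad h_\alpha\to d'_\alpha\to h'_\alpha\to d_\alpha\to h_\alpha.\]
The remaining arcs that can lie on cycles come from the paths $h_x\to d_y\to h_y$, one for each arc $x\to y$ of $D-S$ between distinct vertices of $R\cup U$. Hence $d_t$ is improvable at $\nu_S$ exactly when $t$ lies on a cycle of $D-S$.

For $\alpha\in R\setminus S$, every member of $A_\alpha$ desires $h_\alpha$. So $\rho_\alpha$ is exposed at $\nu_S$ exactly when no member of $A_\alpha$ is improvable, that is, when $\alpha$ is removable from $D-S$. A deletion order of $R$ thus gives an elimination sequence ending at $\nu_R$. This sequence is maximal, because the envy graph of $\nu_R$ is acyclic. By Theorem~\ref{thm:jd}(a), the market has no rotations other than the $\rho_\alpha$. Therefore $\PN=\{\nu_S:S\in L(D)\}$, ordered by inclusion of the sets $S$.
\end{proof}

\subsection{Recognizing \texorpdfstring{$\PN$}{PN} Lattices Is \texorpdfstring{$\NP$}{NP}-Complete}\label{sec:hard}

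We encode a constraint problem as an antimatroid. To keep the lattice small, we arrange the variables on a bounded number of ordered tracks, as in track layouts of graphs \cite{DPW04}.

\begin{definition}[Track instances]
A \emph{track instance} has a finite set of variables taking values in $[k]=\{1,\dots,k\}$, where $k\ge2$. The variables are partitioned into linearly ordered \emph{tracks}, each labeled left or right. Each \emph{edge} $vw$ joins a left variable $v$ to a right variable $w$. The edges between any two tracks form an order-preserving partial matching.

There is also a set of \emph{forbidden tuples} $\tau=(v,a,w,b)$, where $vw$ is an edge and $a,b\in[k]$. A \emph{solution} is an assignment $f$ of values such that no forbidden tuple has both $f(v)=a$ and $f(w)=b$.
\end{definition}

\begin{lemma}\label{lem:track}
It is $\NP$-hard to decide whether a track instance with $k=4$ and at most $16$ tracks has a solution.
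\end{lemma}
\begin{proof}
Take a CNF formula with $n\ge1$ Boolean variables and $m$ clauses. Use the grid of cells $(i,j)$ with $0\le i\le n$ and $1\le j\le m$. Each cell takes a value $(b_{ij},s_{ij})\in\{0,1\}^2$.

The edge between $(i,j)$ and $(i,j+1)$ requires $b_{ij}=b_{i,j+1}$. The edge between $(i-1,j)$ and $(i,j)$ requires that $s_{ij}=1$ exactly when either $s_{i-1,j}=1$ or setting the $i$th Boolean variable to $b_{ij}$ satisfies clause $j$. We add the requirements $s_{0j}=0$ and $s_{nj}=1$ to the edges at those cells. There is a solution exactly when the formula is satisfiable.

Group the cells into tracks by $(i\bmod4,\,j\bmod4)$, and order each track lexicographically. Call a cell left if $i+j$ is even. The edges between two given tracks are all translations by one vector, so they form an order-preserving matching.
\end{proof}

\subsubsection{The Lattice of a Track Instance}

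Fix a track instance. The ground set $E$ has three kinds of elements.
\begin{itemize}
\item The \emph{base elements} are $x_v,y_v^1,\dots,y_v^k$ for each variable $v$, together with $p$ and $q$.
\item The \emph{test elements} are $z_\tau$ for each forbidden tuple $\tau$, together with $\omega$.
\item There is a \emph{cap} $e_T$ for each \emph{connector} $T$. The connectors are the sets
\[
T_v=\{x_v,y_v^1,\dots,y_v^k\},\qquad \{y_v^a,x_w\},\qquad \{y_w^b,p\},\qquad\{p,\omega\},\qquad\{q,\omega\}.
\]
The first is taken for each variable $v$, the second for each edge $vw$ and value $a$, and the third for each right variable $w$ and value $b$.
\end{itemize}

We partition $E$ into \emph{chains}. Two elements share a chain if their names differ only by replacing variables with others from the same tracks. For example, one chain consists of the $y_v^a$ with $a$ and the track of $v$ fixed. Another consists of the $z_{(v,a,w,b)}$ with $a$, $b$ and both tracks fixed. Each chain inherits a linear order from its tracks. This order is well defined because edges are order-preserving.

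For a forbidden tuple $\tau=(v,a,w,b)$, let
\[
B_\tau=\{p\}\cup\{x_{v'},y_{v'}^a: v'\ge v\}\cup\{x_{w'},y_{w'}^b:w'\ge w\},
\]
where $v'$ ranges over the track of $v$ and $w'$ over the track of $w$.

A \emph{rule} $T\Rightarrow r$ has \emph{body} $T$ and \emph{head} $r$. A set \emph{obeys} the rule if it contains $r$ whenever it contains $T$. We impose the following rules:
\begin{enumerate}
\item[(R1)] $\{r\}\Rightarrow r'$ whenever $r$ precedes $r'$ in a chain.
\item[(R2)] $T\Rightarrow e_T$ for each connector $T$.
\item[(R3)] $\{r\}\Rightarrow e_{T_v}$ for each base element $r$ that does not belong to a variable on the track of $v$. This includes $r=p$ and $r=q$.
\item[(R4)] For each forbidden tuple $\tau=(v,a,w,b)$: the rules $\{x_v,q\}\Rightarrow z_\tau$ and $\{z_\tau\}\Rightarrow\omega$, and the rule $\{r\}\Rightarrow z_\tau$ for each base element $r\notin B_\tau\cup\{q\}$.
\end{enumerate}
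Let $L$ be the family of complements of the sets that obey all the rules.

List the base elements first, then the $z_\tau$, then $\omega$, then the caps, keeping each chain in order. The head of every rule comes after its body. So if a proper subset of $E$ obeys the rules, it still does after we add its last missing element. The sets that obey the rules are also closed under intersection, and include $\emptyset$. Hence $L$ is an antimatroid on $E$, and its closed sets are those that obey the rules.

A closed set meets each chain in a final segment. If there are $c$ chains, then $L$ has at most $(|E|+1)^c$ elements. The number $c$ is bounded in terms of $k$ and the number of tracks. So for the instances of Lemma~\ref{lem:track}, we can write out $L$ in polynomial time.

\begin{lemma}\label{lem:facts}
For each forbidden tuple $\tau$, we have $z_\tau\notin\cl(B_\tau)$ and $z_\tau\notin\cl(q)$. For each connector $T$, the pair $(e_T,T)$ is critical.
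\end{lemma}
\begin{proof}
Only (R1) has base elements as heads. So the base elements of $\cl(Y)$ are those of $Y$ and their successors in chains. If $z_{\tau'}$ weakly precedes $z_\tau$, then $B_\tau\subseteq B_{\tau'}$, and $q\notin B_\tau$. So no rule of (R4) produces $z_{\tau'}$ from $B_\tau$, and $z_\tau\notin\cl(B_\tau)$. Similarly, neither $\cl(\{p,\omega\})$ nor $\cl(\{q,\omega\})$ contains any $z_\tau$.

Let $t\in T$. We check that no rule with head $t$ or $e_T$ has its body inside $\cl(T)\setminus\{e_T,t\}$. If $t$ is a base element, it is the first element of $\cl(T)$ in its chain. If $t=\omega$, then $\cl(T)$ contains no $z_\tau$. This handles the head $t$.

For the head $e_T$, the body in (R2) contains $t$. If $T=T_v$, no body from (R3) lies in $\cl(T)$. Finally, if $e_{T'}$ precedes $e_T$, then $T'\not\subseteq\cl(T)$. So neither (R2) nor (R3) produces such a cap, and no body from (R1) lies in $\cl(T)$.
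\end{proof}

\subsubsection{From a Digraph to a Solution}

\begin{lemma}\label{lem:tosolution}
If $L$ is isomorphic to a deletion lattice, the instance has a solution.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:anti}, we may assume $L=L(D)$. Apply Lemma~\ref{lem:forced}(c) to the connectors. For each variable $v$, we obtain a value $f(v)$ with $x_v\reach_{\cl(x_v)}y_v^{f(v)}$. For each two-element connector $\{t,t'\}$, we obtain $t\reach_{\cl(t)}t'$.

Let $\tau=(v,a,w,b)$ be forbidden. Lemma~\ref{lem:forced}(b) and (R4) give $\omega\reach_\emptyset z_\tau$. They also give $z_\tau\reach_\emptyset x_v$ or $z_\tau\reach_\emptyset q$. In the latter case,
\[z_\tau\reach_{\cl(q)}q\reach_{\cl(q)}\omega\reach_{\cl(q)}z_\tau.\]
This contradicts Lemma~\ref{lem:forced}(a), since $z_\tau\notin\cl(q)$. So $z_\tau\reach_\emptyset x_v$.

Now suppose $f(v)=a$ and $f(w)=b$. With $X=\cl(B_\tau)$, we get
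\[
z_\tau\reach_X x_v\reach_X y_v^a\reach_X x_w\reach_X y_w^b\reach_X p\reach_X\omega\reach_X z_\tau .
\]
Since $z_\tau\notin X$, this contradicts Lemma~\ref{lem:forced}(a) again. Hence $f$ is a solution.
\end{proof}

\subsubsection{From a Solution to a Digraph}

\begin{lemma}\label{lem:todigraph}
If the instance has a solution $f$, then $L$ is a deletion lattice.
\end{lemma}
\begin{proof}
We build $D$ as follows. Put an unmarked loop at each element of $E$. For each rule $\{r\}\Rightarrow r'$, add a marked arc $r'\to r$.

Call the other rules, and their bodies, \emph{long}. For each long rule $T\Rightarrow r'$, list $T$ as $t_1,\dots,t_m$ and create a new pinned \emph{auxiliary} vertex $u$. Add the unmarked cycle $u\to t_1\to\dots\to t_m\to u$ and the marked arc $r'\to u$. The list for $T_v$ begins with $x_v,y_v^{f(v)}$. The list for $\{x_v,q\}$ begins with $x_v$. The lists for $\{p,\omega\}$ and $\{q,\omega\}$ end with $\omega$. All other choices are arbitrary.

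Every feasible set lies in $E$. Let $S\subseteq E$ and $X=E\setminus S$, and call the elements of $S$ \emph{deleted}. If $X$ disobeys a rule, then the guard that this rule gives to its head lies on a cycle of $D^S$. So $S$ is not feasible, by Lemma~\ref{lem:static}. It remains to assume that $X$ obeys all rules and to verify the condition of that lemma. All cycles below are cycles of $D^S$.

We first record three observations.
\begin{itemize}
\item Apart from its loop, a cap is entered only from later caps in its chain. So caps lie on no cycles except loops, and deleted caps lie on none.
\item A deleted base element has arcs only to earlier members of its chain, which are also deleted. So it lies on no cycle.
\item Suppose a cycle leaves a base element $r$. Ignoring auxiliary vertices, its next step goes to an earlier member of the chain of $r$, or to the cyclic successor of $r$ in a long body. It can reach a test element only by the arcs $p\to\omega$ and $q\to\omega$.
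\end{itemize}

\emph{Step 1: no deleted element lies on a cycle.}
Only test elements remain to be checked. Suppose a deleted test element lies on a cycle $Z$. The arcs leaving deleted test elements lead to deleted base elements, to deleted test elements that come earlier in our listing of $E$, or to auxiliary vertices. Hence $Z$ contains a path $z_\tau\to u\to x_v$ with $z_\tau$ deleted. Write $\tau=(v,a,w,b)$.

By the second observation, $x_v\in X$. So (R4) shows that $q$ is deleted and that all base elements of $X$ lie in $B_\tau$. To return to $z_\tau$, the cycle must travel from $x_v$ to $p$ through $B_\tau$ and auxiliary vertices.

Each of $x_v,y_v^a,x_w,y_w^b$ is the first member of $B_\tau$ in its chain. Consider the long bodies that contain one of these four and at least one other element of $B_\tau$. Because the edges between two tracks form a matching, their intersections with $B_\tau$ are exactly
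\[\{x_v,y_v^a\},\qquad\{y_v^a,x_w\},\qquad\{x_w,y_w^b\},\qquad\{y_w^b,p\}.\]
So $Z$ visits $x_v,y_v^a,x_w,y_w^b,p$ in turn. The first of these steps requires $f(v)=a$, and the third requires $f(w)=b$. This is impossible, since $f$ is a solution.

\emph{Step 2: no guard of a deleted element $r'$ lies on a cycle.}
A guard coming from a rule $\{r\}\Rightarrow r'$ is itself deleted, so Step~1 applies. Suppose the auxiliary vertex $u$ of a long rule $T\Rightarrow r'$ lies on a cycle $Z$. By Step~1, $Z$ contains no deleted element. So $Z$ enters $u$ from $t_m\in X$ and leaves it for $t_1\in X$. If $|T|=2$, then $T\subseteq X$, which contradicts $r'\notin X$.

Otherwise $T=T_v$ and $r'=e_{T_v}$. By (R3), all base elements of $X$ belong to the track of $v$. Ignoring auxiliary vertices, each step of $Z$ therefore moves to an earlier variable on this track or stays within one set $T_{v'}$. As $Z$ is a cycle, it never moves to an earlier variable. So it follows the whole cyclic list of $T_v$. Thus $T_v\subseteq X$, which again contradicts $r'\notin X$.
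\end{proof}

\subsubsection{Impossibility Results}

\begin{proposition}\label{prop:np}
Given the order relation of a finite lattice, deciding whether it is isomorphic to a deletion lattice is $\NP$-complete. This remains true for join-distributive lattices.
\end{proposition}
\begin{proof}
Hardness follows from Lemmas~\ref{lem:track}, \ref{lem:tosolution} and~\ref{lem:todigraph}. For membership, a certificate consists of a digraph in normal form and an isomorphism. It has polynomial size by Lemma~\ref{lem:normal}. To check it, we generate the feasible sets by searching from $\emptyset$, and reject if their number exceeds the size of the lattice.
\end{proof}

\begin{proposition}\label{prop:fo}
No first-order sentence in the language of lattices holds in exactly those finite lattices that are isomorphic to deletion lattices.
\end{proposition}
\begin{proof}
For $n\ge1$, take variables $(i,r)$ with $1\le i\le n$ and $0\le r\le3$, and let $k=2$. The four tracks are indexed by $r$ and ordered by $i$, and the even tracks are left. For $r<3$, join $(i,r)$ to $(i,r+1)$ and require equal values. For $i<n$, join $(i,3)$ to $(i+1,0)$ and require different values. On their incident edges, also require $(1,0)$ and $(n,3)$ to take the value $1$. This instance has a solution exactly when $n$ is odd. By Lemmas~\ref{lem:tosolution} and~\ref{lem:todigraph}, its lattice $L_n$ is isomorphic to a deletion lattice exactly when $n$ is odd.

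There are boundedly many chains. Each is indexed by $\{1,\dots,n\}$, by $\{1,\dots,n-1\}$, or by a single endpoint. Encode a closed set by its first index in each chain, using $n+1$ if there is none. The rules (R1)--(R4) and the inclusion relation are then expressed by first-order formulas in the order on $\{1,\dots,n+1\}$, and these formulas do not depend on $n$. So a sentence as in the statement would translate into a first-order sentence that defines the parity of the size of a finite linear order. No such sentence exists \cite[Chapter 3]{Lib04}.
\end{proof}

\subsection{Conclusion and Discussion}\label{sec:concl}

Combining Theorem~\ref{thm:jd} with Propositions~\ref{prop:rep}, \ref{prop:real}, \ref{prop:np} and~\ref{prop:fo} gives our main result.

\begin{theorem}[Main Theorem]\label{thm:main}
For a finite lattice $L$ of height $N$, the following are equivalent:
\begin{enumerate}
\item[(1)] $L$ is isomorphic to $\PN$ for some market with arbitrary capacities.
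\item[(2)] $L$ is isomorphic to $\PN$ for some one-to-one market with at most $N^2+N$ applicants.
\item[(3)] $L$ is isomorphic to the deletion lattice of some marked digraph.
\end{enumerate}
Every such lattice is join-distributive. No first-order sentence defines this class among finite lattices. Given the order relation of a lattice, deciding membership in the class is $\NP$-complete, even for join-distributive lattices.
\end{theorem}

The hardness lies in finding a market for a given lattice. When the market is given, the representation is easy to compute and to use.

\begin{proposition}
Given a market and a matching $\mu$, we can decide whether $\mu\in\PN$ in time $O(|\Appls|\,|\Insts|)$.
\end{proposition}
\begin{proof}
We compute $\mu_0$, and then find a maximal elimination sequence in the manner of \cite{FZ22}. We maintain a set of \emph{settled} applicants, all unimprovable at the current matching. Each institution points to the highest-priority unsettled applicant who desires it, and each applicant points to her institution. Any cycle of pointers is an exposed rotation. An institution with nobody to point to lies on no cycle of the envy graph, so we may settle its occupants and retire it.

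Starting from any unretired institution, we follow pointers and keep the institutions on the path in a stack. If the last institution has no pointer, we retire and pop it. If the path closes a cycle, we eliminate the cycle and pop its institutions. In either case, only the pointer of the new last institution needs to be recomputed to continue the path. When the stack is empty, we restart from another unretired institution. Once all are retired, nobody is improvable and the sequence is maximal.

Pointers of institutions only move down their lists. Each pop accounts for a retirement or for an upward move of an applicant. So the total time is $O(|\Appls|\,|\Insts|)$.

The digraph $D$ of Section~\ref{sec:rep} has $O(1)$ vertices and arcs for each move and for each pair $(d,h)$. It can be built in the same time by scanning the lists. Let $S$ be the set of rotations $\rho$ whose applicants all weakly prefer $\mu$ to their destinations in $\rho$. By Theorem~\ref{thm:jd} and Proposition~\ref{prop:rep}, $\mu\in\PN$ exactly when $S$ is feasible and eliminating $S$ gives $\mu$. By Lemma~\ref{lem:static}, one computation of the components of $D^S$ decides feasibility.
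\end{proof}

We leave two questions open. First, we do not know whether the bound $N^2+N$ in Theorem~\ref{thm:main} has the right order of magnitude. Second, we have not determined which lattices embed as sublattices of priority-neutral lattices.

\end{document}
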